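\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{\textbf{A short proof of Malman's theorem on Thomson decompositions in the disk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be the sum of a standard weighted area measure on the unit disk and the Lebesgue measure on a measurable subset $E$ of the unit circle. Malman showed that $\Po^2(\mu)$, the closure of the analytic polynomials in $L^2(\mu)$, splits into a space of analytic functions and the full $L^2$-space of the residual of $E$. We give a short, self-contained proof. The real-valued functions on which the splitting depends are obtained by differentiating one explicit infimum. No dyadic construction, covering lemma or conformal mapping is needed. The argument extends to weights on the circle and to general measure functions.
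\end{abstract}

\section{Introduction and main results}

\subsection{Background}

For a finite positive measure $\mu$ of compact support in the plane, let $\Po^2(\mu)$ be the closure in $L^2(\mu)$ of the polynomials in $z$. By a theorem of Thomson \cite{thomson}, this space is the orthogonal sum of a full $L^2$-space and of spaces of analytic functions which contain no non-trivial characteristic functions. The theorem does not say how to find the summands for a given measure. We consider the measures
\begin{equation}\label{mu}
d\mu = d\mu_\D + 1_E\,dm, \qquad d\mu_\D=(1-|z|)^\alpha\,dA, \quad \alpha>-1.
\end{equation}
Here $dA$ is area measure on the unit disk $\D$, $m$ is normalized Lebesgue measure on the unit circle $\T$, and $E\subset\T$ is measurable. The question is which part of $E$ stays attached to the disk.

\subsection{Work of Khrushchev and Malman}

Write $|S|=m(S)$, and call $S$ \textit{almost contained} in $E$ if $|S\setminus E|=0$. A non-empty closed set $K\subset\T$ is a \textit{Beurling-Carleson set} if its complementary arcs $\ell$ satisfy $\sum_\ell|\ell|\log(1/|\ell|)<\infty$. Khrushchev's work \cite{khrushchev} settles two extreme cases. Nothing splits off if $E$ is a Beurling-Carleson set, and all of $L^2(E)$ splits off if $E$ contains no such set of positive measure.

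For general $E$, choose Beurling-Carleson sets $G_n$, almost contained in $E$, whose measures tend to the supremum of the measures of all such sets. The \textit{core} and the \textit{residual} of $E$ are
\[
\core(E):=\bigcup_n G_n, \qquad \res(E):=E\setminus\core(E).
\]
Our purpose is to give a simple proof of the main theorem of \cite{malman}.

\begin{thmA}[Malman]
Let $\mu$ be given by \eqref{mu}, with any $\alpha>-1$ and any measurable $E\subset\T$, and put $d\mu_1=d\mu_\D+1_{\core(E)}\,dm$. Then
\[
\Po^2(\mu)=L^2(\res(E))\oplus\Po^2(\mu_1),
\]
and the only characteristic functions in $\Po^2(\mu_1)$ are $0$ and $1$.
\end{thmA}

\subsection{Earlier proofs and the present one}

Like the earlier proofs, ours follows Khrushchev's plan for the inclusion $L^2(\res(E))\subset\Po^2(\mu)$. One looks for outer functions which tend to $1$ in $\D$ and to $0$ on $\res(E)$, and the difficulty is to construct the logarithms of their boundary moduli.

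In \cite{malman} this is done with four versions of Hausdorff content, the continuity of dyadic content along increasing unions, an averaged form of Frostman's lemma, and a covering lemma of Khrushchev. A positive mass is built on each small dyadic arc and is then balanced by a negative one. The closest work to ours is Malman's second proof \cite{malmanKR}, which allows weights on $\T$. It rests on a duality theorem of Bergqvist and Malman \cite{BM}, a form of Frostman's lemma with a pointwise bound. That theorem is proved by a flow algorithm on the dyadic tree and a compactness argument for the resulting families of cubes. It loses a constant factor, and it is applied through a lower bound on each arc.

We observe that on an interval, and for a bounded majorant, the Bergqvist-Malman problem has an explicit solution: the derivative of $x\mapsto\Phi(x)$, where $\Phi(x)$ is their functional computed on $(0,x)$. The verification takes a few lines (Lemma~\ref{frostman}), and \textit{no constant is lost}. We may therefore use the measure function $t+\eps t\log(e/t)$ and simply subtract $1$ from the solution. This gives the positive and the negative mass together, on the whole circle at once. All that we need to know about the residual is one inequality, Proposition~\ref{residual}.

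The other ideas are borrowed. Differentiating the Hausdorff content of initial segments is a folklore proof of the classical Frostman lemma on the line. Compactness of families of sets of bounded entropy is familiar (see \cite{ivrii}), and Lemma~\ref{compact} has a dyadic counterpart in \cite{BM}. The estimate in Lemma~\ref{poisson} is standard \cite{HJ}. Lemma~\ref{attached}, which handles the core, is essentially due to Khrushchev. His proof uses a conformal mapping and the Khinchin-Ostrowski theorem (see the account in \cite{LM}). We instead apply Cauchy's theorem after multiplying by an outer function of Carleson's type \cite{carleson}. Such functions were used for sets of positive measure by Limani and Malman \cite{LM}. All of these lemmas are proved below.

\subsection{A comment on weights and other measure functions}

A \textit{measure function} is a continuous increasing function $h$ on $[0,1]$ such that $h(0)=0$, $h(t)/t$ is decreasing, and $h(t)/t\to\infty$ as $t\to0$. A closed set is \textit{$h$-Carleson} if its complementary arcs satisfy $\sum_\ell h(|\ell|)<\infty$. Small changes in our proof give the following statement, which is essentially known from \cite{BM,malmanKR}.

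\begin{thmB}
Let $h$ be a measure function and $d\mu=d\mu_\D+w\,dm$, where $0\le w\in L^1(\T)$ and $\mu_\D$ is a finite positive measure on $\D$. Assume that for some $c_1,c_2>0$ and all bounded analytic functions $g$,
\begin{equation}\label{embedding}
\int_\D|g|^2\,d\mu_\D\le c_1\sup_{z\in\D}|g(z)|^2\exp\Big(-c_2\frac{h(1-|z|)}{1-|z|}\Big).
\end{equation}
Let $S\subset\T$ be measurable, with $|S\cap K|=0$ for every $h$-Carleson set $K$ such that $\int_K\log w\,dm>-\infty$. Then $L^2(1_Sw\,dm)\subset\Po^2(\mu)$.
\end{thmB}

The most general splitting result of \cite{malman} is the case in which $S$ is the residual, with respect to $h$-Carleson sets, of a carrier of $w$.

\subsection{Outline of the paper}

Section~\ref{secres} contains the inequality for the residual, and Section~\ref{secreal} the main construction. We split off $L^2(\res(E))$ in Section~\ref{secsplit} and finish the proof of Theorem A in Section~\ref{secA}. Section~\ref{secB}, on Theorem B, is not needed for Theorem A.

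\subsection{Conventions and notation}

We identify $\T$ with $\mathbb{R}/\mathbb{Z}$ through $\zeta=e^{2\pi ix}$, and $d_K(x)\in[0,1/2]$ is the distance in $\mathbb{R}/\mathbb{Z}$ from $x$ to $K$. The whole circle counts as an arc. Until Section~\ref{secB}, $\mu$ is given by \eqref{mu} and
\[
h(t)=t\log(e/t), \qquad h'(t)=\log(1/t).
\]
The Poisson kernel is $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$. We use three textbook facts. For the first two, see \cite[Chapter II]{garnett}.

\begin{enumerate}[(a)]
\item If $f\in L^1(\T)$ is real and bounded above, then the outer function
\[
O_f(z)=\exp\Big(\int_\T\frac{\zeta+z}{\zeta-z}f(\zeta)\,dm(\zeta)\Big)
\]
is bounded and analytic in $\D$, satisfies $\log|O_f(z)|=\int P_zf\,dm$, and has radial limits of modulus $e^f$ almost everywhere. It belongs to $\Po^2(\mu)$, by bounded convergence of its dilations.

\item If $v\in L^1(\T)$ and $\int\zeta^kv\,dm=0$ for all $k\ge1$, then $v=0$ or $\log|v|\in L^1(\T)$. In particular, $v=0$ if $v$ vanishes on a set of positive measure.

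\item With $\beta=1+\alpha/2$, every polynomial $p$ satisfies
\[
|p(z)|\le C_\alpha(1-|z|)^{-\beta}\|p\|_{L^2(\mu_\D)}, \quad z\in\D,
\]
by the mean value inequality on the disk of radius $(1-|z|)/2$ about $z$. Hence limits of polynomials in $L^2(\mu_\D)$ are analytic in $\D$.
\end{enumerate}

\section{Entropy, cores and residuals}\label{secres}

The \textit{entropy} of a non-empty closed set $K\subset\T$ with complementary arcs $\ell$ is
\begin{equation}\label{entropy}
\kappa(K):=\sum_\ell h(|\ell|)=\int_{\T\setminus K}h'(2d_K)\,dm.
\end{equation}
The equality holds because $2\int_0^{|\ell|/2}h'(2t)\,dt=h(|\ell|)$. The Beurling-Carleson sets are those of finite entropy. Since $d_{K\cup G}=\min(d_K,d_G)$, formula \eqref{entropy} gives $\kappa(K\cup G)\le\kappa(K)+\kappa(G)$. So if $K$ is a Beurling-Carleson set almost contained in $E$, then so is $K\cup G_n$, and the choice of the sets $G_n$ forces $|K\setminus G_n|=|K\cup G_n|-|G_n|\to0$. Thus
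\begin{equation}\label{maximal}
\kappa(K)<\infty \ \text{ and } \ |K\setminus E|=0 \quad\Longrightarrow\quad |K\cap\res(E)|=0.
\end{equation}
We use compactness to turn this implication into an inequality.

\begin{lemma}\label{compact}
If $\kappa(K_j)\le M<\infty$ for all $j$, then there is a closed set $K$ with $\kappa(K)\le M$ such that $|K_j\triangle K|\to0$ along a subsequence.
\end{lemma}

\begin{proof}
The non-empty closed subsets of $\T$ form a compact space in the Hausdorff metric. So we may assume that $\delta_j:=\sup|d_{K_j}-d_K|\to0$ for some such set $K$. A point outside $K$ lies outside $K_j$ for large $j$, and Fatou's lemma in \eqref{entropy} gives $\kappa(K)\le M$. We have $d_{K_j}\le\delta_j$ on $K\setminus K_j$ and $d_K\le\delta_j$ on $K_j\setminus K$. By \eqref{entropy} again,
\[
|K_j\triangle K|\le\frac{\kappa(K_j)+\kappa(K)}{h'(2\delta_j)}\longrightarrow0. \qedhere
\]
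\end{proof}

\begin{prop}\label{residual}
For each $\eps>0$ there is $N>0$ such that every non-empty closed set $K\subset\T$ satisfies
\[
|K\cap\res(E)|\le\eps+\eps\kappa(K)+N|K\setminus E|.
\]
\end{prop}

\begin{proof}
Otherwise, for each $N=1,2,\ldots$ the inequality fails for some set $K_N$. Its left-hand side is at most $1$, so
\[
\kappa(K_N)\le1/\eps, \qquad |K_N\setminus E|\le1/N, \qquad |K_N\cap\res(E)|\ge\eps.
\]
The limit set $K$ from Lemma~\ref{compact} has finite entropy, $|K\setminus E|=0$ and $|K\cap\res(E)|\ge\eps$. This contradicts \eqref{maximal}.
\end{proof}

\section{An explicit construction of Frostman type}\label{secreal}

\begin{lemma}\label{frostman}
Let $\omega\ge0$ be an increasing function and $R\ge0$ a bounded measurable function on $[0,1]$. For $x\in[0,1]$ set
\begin{equation}\label{Phi}
\Phi(x):=\inf_U\Big(\sum_\ell\omega(|\ell|)+\int_{(0,x)\setminus U}R\,dm\Big),
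\end{equation}
where $U$ runs over the open subsets of $(0,x)$, and $\ell$ over the components of $U$. Then $\Phi$ is Lipschitz, and $u:=\Phi'$ satisfies
\[
0\le u\le R \ \text{ a.e.}, \qquad \int_0^1u\,dm=\Phi(1), \qquad \int_Iu\,dm\le\omega(|I|)
\]
for every interval $I\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $x<y$. Replacing a set $U\subset(0,y)$ by $U\cap(0,x)$ shows that $\Phi(x)\le\Phi(y)$. If $U\subset(0,x)$, then both $U$ and $U\cup(x,y)$ compete in the definition of $\Phi(y)$. Hence
\[
0\le\Phi(y)-\Phi(x)\le\min\Big(\int_x^yR\,dm,\ \omega(y-x)\Big).
\]
So $\Phi$ is Lipschitz and $\Phi(y)-\Phi(x)=\int_x^yu\,dm$. Since $\Phi(0)=0$, all the claims follow.
\end{proof}

\begin{prop}\label{fn}
For each integer $n\ge1$ there is a bounded real-valued function $f_n$ on $\T$ such that
\begin{enumerate}[(i)]
\item $\int_If_n\,dm\le\frac2n h(|I|)$ for every arc $I$,
\item $\int_\T f_n\,dm\ge-\frac1n$,
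\item $f_n\le0$ a.e.\ on $E$, and $f_n\le-n$ a.e.\ on $\res(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eps=n^{-2}$, take $N$ from Proposition~\ref{residual}, and apply Lemma~\ref{frostman} with
\[
\omega(t)=t+\eps h(t), \qquad R=1-1_{\res(E)}+N1_{\T\setminus E}.
\]
If $U\subset(0,1)$ is open, then its components are the complementary arcs of the non-empty closed set $K=\T\setminus U$. As $|U|+|K|=1$, the quantity minimized in \eqref{Phi} for $x=1$ equals
\[
1+\eps\kappa(K)-|K\cap\res(E)|+N|K\setminus E|,
\]
which is at least $1-\eps$ by the choice of $N$. Thus $\int_\T u\,dm\ge1-\eps$. Set
\[
f_n:=n(u-1).
\]
Then $(ii)$ holds, and $(iii)$ follows from $u\le R$. For an interval $I\subset[0,1]$ we have $\int_If_n\,dm\le n(\omega(|I|)-|I|)=h(|I|)/n$. An arc consists of at most two such intervals and $h$ is increasing, which gives $(i)$.
\end{proof}

\section{Splitting off the residual}\label{secsplit}

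\begin{lemma}\label{poisson}
Let $c>0$. If $f\in L^1(\T)$ is real and $\int_If\,dm\le c\,h(|I|)$ for all arcs $I$, then
\[
\int_\T P_zf\,dm\le2c\,\frac{h(1-|z|)}{1-|z|}, \quad z\in\D.
\]
\end{lemma}

\begin{proof}
Let $L=\max P_z=(1+|z|)/(1-|z|)$. For $0<s<L$ the set $I_s=\{P_z>s\}$ is an arc, and $\int_0^L|I_s|\,ds=\int P_z\,dm=1$. By Fubini's theorem and Jensen's inequality for the concave function $h$,
\[
\int_\T P_zf\,dm=\int_0^L\!\!\int_{I_s}f\,dm\,ds\le c\int_0^Lh(|I_s|)\,ds\le cL\,h(1/L).
\]
Now use $L\le2/(1-|z|)$ and $1/L\le1-|z|$.
\end{proof}

\begin{prop}\label{split}
We have $L^2(\res(E))\subset\Po^2(\mu)$.
\end{prop}

\begin{proof}
We may assume that $|E|<1$, since otherwise \eqref{maximal} with $K=\T$ gives $|\res(E)|=0$. Let $g_n=O_{f_n}\in\Po^2(\mu)$. By Proposition~\ref{fn} and Lemma~\ref{poisson}, we have $g_n(0)\ge e^{-1/n}$ and
\begin{equation}\label{growth}
|g_n(z)|\le\exp\Big(\frac4n\,\frac{h(1-|z|)}{1-|z|}\Big), \quad z\in\D.
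\end{equation}
Montel's theorem and the maximum principle show that $g_n\to1$ locally uniformly in $\D$. On the circle, $|g_n|\le1$ on $E$ and $|g_n|\le e^{-n}$ on $\res(E)$. The right-hand side of \eqref{growth} equals $(e/(1-|z|))^{4/n}$, which decreases in $n$ and lies in $L^2(\mu_\D)$ once $8/n<1+\alpha$. So $\{g_n\}_n$ is bounded in $\Po^2(\mu)$, and a subsequence converges weakly to some $g\in\Po^2(\mu)$. This function equals $1$ on $\D$ and $0$ on $\res(E)$.

Let $\psi\in L^2(\mu)$ be orthogonal to $\Po^2(\mu)$. The functions $z^k(1-g)$ belong to $\Po^2(\mu)$ and vanish on $\D$, so $v=1_E(1-g)\overline\psi$ satisfies $\int\zeta^kv\,dm=0$ for $k\ge1$. Since $|E|<1$, fact (a) is not needed here and fact (b) gives $v=0$. Thus every such $\psi$ vanishes on $\res(E)$, which proves the inclusion.
\end{proof}

\section{Proof of Theorem A}\label{secA}

It remains to see that no part of the core splits off.

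\begin{lemma}\label{attached}
Let $K$ be a Beurling-Carleson set. If polynomials $p_j$ tend to $0$ in $L^2(\mu_\D)$ and to $F$ in $L^2(K)$, then $F=0$ almost everywhere on $K$.
\end{lemma}

\begin{proof}
We may assume that $K\ne\T$, since the circle is a union of two closed half-circles. Write $d=d_K$, let $\beta$ be as in (c), and put
\[
f=32\beta\,1_{\T\setminus K}\log d, \qquad W=O_f, \qquad \gamma(x)=(1-d(x))e^{2\pi ix}.
\]
Here $f\le0$, and $f$ is integrable by \eqref{entropy}. Fix $x\notin K$ and let $\delta=d(x)$. For $y$ in the open arc of length $2\delta$ centered at $x$, we have $0<d(y)\le2\delta\le1$ and $|e^{2\pi iy}-\gamma(x)|\le8\delta$. Hence $P_{\gamma(x)}\ge1/(64\delta)$ on this arc, and integrating over it alone gives $\log|W(\gamma(x))|\le\beta\log(2\delta)$. Since $1-|\gamma(x)|=\delta$, it follows from (c) that every polynomial $p$ satisfies
\begin{equation}\label{oncurve}
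|(pW)(\gamma(x))|\le2^\beta C_\alpha\|p\|_{L^2(\mu_\D)}, \quad x\notin K.
\end{equation}

The closed curve $\gamma$ is Lipschitz. At almost every $x\in K$ we have $\gamma'(x)=2\pi ie^{2\pi ix}$, because $d$ has a minimum at $x$. By Cauchy's theorem, $\int_0^1(pW)(r\gamma(x))\gamma'(x)\,dx=0$ for $r<1$, and bounded convergence extends this to $r=1$. Therefore, by \eqref{oncurve},
\[
2\pi\Big|\int_K\zeta\,pW\,dm\Big|=\Big|\int_{\T\setminus K}(pW)(\gamma(x))\gamma'(x)\,dx\Big|\le C\|p\|_{L^2(\mu_\D)},
\]
with $C$ independent of $p$. Taking $p=z^{k-1}p_j$ and letting $j\to\infty$, we get $\int_K\zeta^kFW\,dm=0$ for all $k\ge1$. As $|K|<1$, fact (b) gives $1_KFW=0$. Finally, $|W|=1$ almost everywhere on $K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $L^2(\mu)=L^2(\res(E))\oplus L^2(\mu_1)$. By Proposition~\ref{split}, $\Po^2(\mu)$ contains the first summand. It therefore contains the second component of every polynomial, and so $\Po^2(\mu)\supset L^2(\res(E))\oplus\Po^2(\mu_1)$. The opposite inclusion is clear.

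A characteristic function $\chi\in\Po^2(\mu_1)$ is analytic in $\D$, so it equals a constant $c\in\{0,1\}$ there. Choose polynomials tending to $\chi-c$ in $L^2(\mu_1)$. Lemma~\ref{attached} shows that $\chi=c$ almost everywhere on each $G_n$, hence on $\core(E)$. Thus $\chi=c$ in $L^2(\mu_1)$.
\end{proof}

\section{Proof of Theorem B}\label{secB}

We first make $h$ concave. The function $\tilde h(s)=\inf_{0<t\le1}h(t)(1+s/t)$ is concave and increasing, and $h\le\tilde h\le2h$ on $[0,1]$. Replacing $h$ by $\tilde h$ and $c_2$ by $c_2/2$ preserves the hypotheses. The right derivative $h'$ is now non-negative, decreasing and lower semicontinuous, with $h'(0+)=\infty$. So \eqref{entropy}, Lemma~\ref{compact} and Lemma~\ref{poisson} hold with the same proofs.

Let $\rho=\log^+(1/w)\in[0,\infty]$ and $\rho_N=\min(\rho,N)$. For each $\eps>0$ there is $N$ such that all non-empty closed sets $K$ satisfy
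\begin{equation}\label{weighted}
|K\cap S|\le\eps+\eps\kappa(K)+\eps\int_K\rho_N\,dm.
\end{equation}
Indeed, suppose that \eqref{weighted} fails for a set $K_N$, for each $N=1,2,\ldots$. Lemma~\ref{compact} gives an $h$-Carleson limit set $K$ with $|K\cap S|\ge\eps$. For $N\ge J$ we have $\int_{K_N}\rho_J\,dm\le1/\eps$, so $\int_K\rho_J\,dm\le1/\eps$ for every $J$. Then $\int_K\rho\,dm<\infty$, contrary to the assumption on $S$.

Now run the proof of Proposition~\ref{fn} with $R=1-1_S+\eps\rho_N$, using \eqref{weighted}. It yields bounded functions $f_n$ which satisfy $(i)$, $(ii)$ and
\[
f_n\le-n1_S+\rho/n.
\]
The functions $g_n=O_{f_n}$ obey \eqref{growth} and tend to $1$ locally uniformly in $\D$. For $n\ge2$ they satisfy $|g_n|^2w\le e^{-2n1_S}\max(1,w)$ on $\T$. Together with \eqref{embedding}, this shows that a subsequence converges weakly to some $g\in\Po^2(\mu)$ which, $\mu$-almost everywhere, equals $1$ on $\D$ and $0$ on $S$. For each $k$, the bound $|g_n|\le e^{\rho/k}$ on $\T$, valid for $n\ge k$, passes to the weak limit. Hence $|g|\le1$ almost everywhere on $\{w>0\}$.

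We may assume that $|S|>0$, and then $\int_\T\log w\,dm=-\infty$ because $\T$ is $h$-Carleson. If $\psi\in L^2(\mu)$ is orthogonal to $\Po^2(\mu)$, then $v=(1-g)\overline\psi w\in L^1(\T)$ satisfies $\int\zeta^kv\,dm=0$ for $k\ge1$. Since $|v|^2\le4(|\psi|^2w)\,w$ and $|\psi|^2w$ is integrable, we have $\int\log|v|\,dm=-\infty$. By (b), $v=0$. So $\psi$ vanishes $\mu$-almost everywhere on $S$, and Theorem B follows. \qed

\begin{remark}
If $\int_K\log w\,dm>-\infty$, then Lemma~\ref{attached} holds with $L^2(1_Kw\,dm)$ in place of $L^2(K)$. It suffices to subtract $1_K\rho$ from $f$ in its proof, so that $0<|W|^2\le w$ almost everywhere on $K$. With Theorem B, this recovers the case $t=2$ of the weighted decomposition of $\Po^t(\mu)$ in \cite[Theorem A]{malmanKR}.
\end{remark}

\end{document}
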